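\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\mc}{\mathcal}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Finite-time Lyapunov exponents of interval maps]{Finite-time Lyapunov exponents of interval maps:\\ pressure and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the distribution, under Lebesgue measure, of the finite-time Lyapunov exponent of a topologically exact $C^1$ interval map with non-flat critical points. This exponent is the Birkhoff average of an observable with logarithmic poles, and it is not covered by the known large deviation principle for empirical measures. If the critical orbits approach the critical set only subexponentially fast, we show that every finite moment of the derivative grows at a rate given by the geometric pressure, and we prove a large deviation principle on the whole real line. The rate function is a truncated Legendre transform of the pressure, with an affine tail whose slope is determined by the maximal critical order. No hyperbolicity is assumed, and the result applies to the attractor of almost every non-regular quadratic map. We also construct topologically exact quadratic maps whose Lyapunov exponent satisfies no large deviation principle at all.
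\end{abstract}

\maketitle

\section{Introduction}

The theory of large deviations measures how unlikely it is that an orbit of a chaotic system behaves atypically for a long time. For uniformly hyperbolic systems and continuous observables, the exponential rates are given by the thermodynamic formalism; see for example \cite{Kif90,You90}. In dimension one, the hyperbolicity assumptions have been removed step by step. Chung and Takahasi proved a full large deviation principle for the empirical measures of Benedicks--Carleson quadratic maps \cite{CT12}. With Lebesgue measure as the reference measure, Chung, Rivera-Letelier and Takahasi obtained such a principle for every topologically exact smooth interval map with non-flat critical points \cite{CRT19}, and Takahasi and Tsujii treated all $S$-unimodal maps \cite{TT}. By contraction, these results describe the large deviations of every continuous observable.

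They do not apply to the observable $\log|f'|$, which has a pole at each critical point. Its Birkhoff averages are the finite-time Lyapunov exponents. For $S$-unimodal maps these are now known to converge almost everywhere \cite{Ari26}, but less is known about their fluctuations. Keller and Nowicki determined the large deviations for Collet--Eckmann maps in a small neighborhood of the typical value \cite[Thm.~1.2]{KN92}. Far from this value, heuristic and numerical work from the 1980s predicts that a quadratic critical point forces the rate function to end in a straight line of slope $-1$. This is known as the $q$-phase transition at $q=2$; see \cite{GBP88,MHHK89}. The geometric pressure, from which the rate function should be derived, has been studied in depth \cite{PR19}. Yet, as far as we know, the existence of a full large deviation principle for the Lyapunov exponent has remained open beyond explicitly solvable examples, even for typical quadratic maps.

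Logarithmic poles are delicate already over the doubling map. Nicol and T\"or\"ok showed that the deviations of $\log|x-b|$ are only stretched exponential if $b$ is periodic \cite{NT20}. Exponential upper bounds for strictly preperiodic $b$ were obtained recently by Nicol and Schindler \cite{NS26}, without a rate function. The pressure of such potentials depends sensitively on the recurrence of the pole \cite{FSS,GKS}.

In this work we show that the Lyapunov exponent satisfies a large deviation principle on all of $\R$ whenever the critical orbits approach the critical set subexponentially, and we identify the rate function. In particular, we establish the predicted affine tail for Lebesgue measure. We need neither growth of the derivative along critical orbits nor a Koebe principle, and $C^1$ regularity suffices. The upper deviations require no recurrence condition at all. For the lower deviations, some condition is needed: in contrast to the theorem of \cite{CRT19}, the principle fails for certain topologically exact quadratic maps.

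The proof compares the moments of $|(f^n)'|$ with partition sums that are built from the \emph{supremum} of the derivative for either sign of the exponent, as is done for the doubling map in \cite{GKS}. The main step is a Gibbs type estimate for negative moments. It rests on the fact that, measured against an interval that stays small, all approaches of an orbit to the critical set but one have a subexponential total cost. Related estimates with one exceptional approach appear in \cite{DPU96,LPS16}. We obtain ours from a variant of the binding argument of Benedicks and Carleson \cite{BC85}.

\section{Notation and main results}

Let $X$ be a non-degenerate compact interval and let $f\colon X\to X$ be continuously differentiable. We write $|A|$ for the Lebesgue measure of $A\subset\R$, and we set
\[
\mc C\coloneqq\{c\in X: f'(c)=0\},\qquad d(x)\coloneqq\operatorname{dist}(x,\mc C),\qquad L\coloneqq\max_X|f'|.
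\]
We call $f$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item It is \emph{topologically exact}, that is, every non-degenerate subinterval is mapped onto $X$ by some iterate.
\item Every $c\in\mc C$ has an \emph{order} $\ell_c>1$, meaning that $|f'(x)|/|x-c|^{\ell_c-1}$ is bounded away from $0$ and $\infty$ in a punctured neighborhood of $c$.
\end{itemize}
In this case $\mc C$ is finite and non-empty, and $L>1$. We set
\[
\ell\coloneqq\max_{c\in\mc C}\ell_c,\qquad s_*\coloneqq\frac{\ell}{\ell-1}.
\]
We say that $f$ is \emph{subexponentially recurrent} if, for every $c\in\mc C$, we have $d(f^kc)>0$ for all $k\ge1$ and
\[
\lim_{k\to\infty}\frac1k\log d(f^kc)=0.
\]

\subsection{The geometric potential}
The \emph{finite-time Lyapunov exponent} is
\[
\lambda_n(x)\coloneqq\frac1n\log|(f^n)'(x)|=\frac1nS_n\psi(x),
\]
where $\psi\coloneqq\log|f'|$ and $S_n\varphi\coloneqq\sum_{j=0}^{n-1}\varphi\circ f^j$. It is finite outside a finite set. Let $\mc M_f$ be the set of $f$-invariant Borel probability measures. For $\mu\in\mc M_f$, let $h(\mu)$ be the entropy and $\chi(\mu)\coloneqq\int\psi\dd\mu$. The \emph{geometric pressure} is
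\[
P(s)\coloneqq\sup_{\mu\in\mc M_f}\bigl(h(\mu)-s\chi(\mu)\bigr),\qquad s\in\R.
\]
For admissible $f$ we have $0\le h(\mu)\le\chi(\mu)\le\log L$ (Corollary~\ref{cor:ruelle}), so $P$ is finite, convex and non-increasing.

Since $|(f^n)'|\le L^{n-1}|f'|$, the integral of $|(f^n)'|^t$ is infinite for $t\le-1/(\ell-1)$. Our first result determines the growth of all other moments.

\begin{theorem}\label{thm:moments}
Let $f$ be admissible. Then, for all $t\ge0$,
\begin{equation}\label{eq:moments}
\lim_{n\to\infty}\frac1n\log\int_X|(f^n)'(x)|^t\dd x=P(1-t).
\end{equation}
If $f$ is subexponentially recurrent, then \eqref{eq:moments} holds for all $t>-1/(\ell-1)$.
\end{theorem}

\subsection{Large deviations}
The sequence $(\lambda_n)$ satisfies a \emph{large deviation principle} with a lower semi-continuous rate function $I\colon\R\to[0,\infty]$ if
\begin{align}
\limsup_{n\to\infty}\frac1n\log|\{x\in X:\lambda_n(x)\in F\}|&\le-\inf_FI,\label{eq:upper}\\
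\liminf_{n\to\infty}\frac1n\log|\{x\in X:\lambda_n(x)\in G\}|&\ge-\inf_GI,\label{eq:lower}
\end{align}
for all closed $F\subset\R$ and all open $G\subset\R$. The pressure need not be differentiable, and the moments cease to exist at a point where it has finite slope. Hence, the next result does not follow from Theorem~\ref{thm:moments} by the G\"artner--Ellis theorem.

\begin{theorem}\label{thm:ldp}
Let $f$ be admissible and subexponentially recurrent. Then $(\lambda_n)$ satisfies a large deviation principle with the rate function
\begin{equation}\label{eq:rate}
I(\alpha)=\sup_{s\le s_*}\bigl((1-s)\alpha-P(s)\bigr).
\end{equation}
For an arbitrary admissible map, \eqref{eq:upper} and \eqref{eq:lower} hold with this function $I$ whenever $F$ and $G$ are contained in $[\alpha_0,\infty)$, where $\alpha_0\coloneqq-P'(1+)$.
\end{theorem}

The restriction to $s\le s_*$ produces the affine tail. It also gives the rate of decay of the set of points that have gained no expansion after $n$ steps.

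\begin{coro}\label{cor:tail}
Let $f$ be admissible and subexponentially recurrent. Then, for all $\alpha\le-P'(s_*-)$, and in particular for all $\alpha\le0$,
\[
\lim_{n\to\infty}\frac1n\log\bigl|\{x\in X:|(f^n)'(x)|\le\me^{\alpha n}\}\bigr|=-I(\alpha)=P(s_*)+\frac{\alpha}{\ell-1}.
\]
Moreover, $P(s_*)<0$ if and only if $\inf_{\mu\in\mc M_f}\chi(\mu)>0$.
\end{coro}

\subsection{The quadratic family}
Let $f_a(x)=1-ax^2$ with $0<a\le2$. We use the following standard fact; see \cite{dMvS93} and \cite[Sec.~1.1]{CRT19}. Suppose that all periodic orbits of $f_a$ are repelling and that $f_a$ is not infinitely renormalizable. Then there are $p\ge1$ and a compact interval $J$, with $0$ in its interior, such that $J,f_aJ,\dots,f_a^{p-1}J$ have disjoint interiors and $f_a^p\colon J\to J$ is topologically exact. We call this map the \emph{return map} of $f_a$. It is admissible, with $\mc C=\{0\}$ and $\ell=s_*=2$.

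\begin{theorem}\label{thm:quadratic}
The quadratic family has the following properties.
\begin{enumerate}
\item For Lebesgue almost every $a$ such that $f_a$ has no attracting cycle, the return map is defined and its Lyapunov exponent satisfies a large deviation principle with rate function $I(\alpha)=\sup_{s\le2}((1-s)\alpha-P(s))$.
\item Every neighborhood of $2$ contains uncountably many $a$ such that $f_a$ is admissible on $X_a\coloneqq[1-a,1]$, but $(\lambda_n)$ does not satisfy a large deviation principle with any rate function.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{CRT19}, every continuous observable satisfies a large deviation principle for the maps in part (2), so the failure is caused by the pole of $\psi$. Part (2) shows that the recurrence condition cannot be dropped from Theorem~\ref{thm:ldp}. We do not claim that it is necessary for an individual map.
\end{remark}

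\subsection{The Chebyshev case $a=2$}
The results can be checked by hand for $f_2$ on $[-1,1]$, since
\begin{equation}\label{eq:cheb}
|(f_2^n)'(x)|\sqrt{1-x^2}=2^n\sqrt{1-f_2^n(x)^2}.
\end{equation}
Every ergodic measure has exponent $\log2$, except for the point mass at $-1$, which has exponent $\log4$. Thus $P(s)=\max\{1-s,-2s\}\log2$. Formula \eqref{eq:rate} gives $I(\alpha)=\log2-\alpha$ for $\alpha\le\log2$ and $I(\alpha)=2(\alpha-\log2)$ for $\log2\le\alpha\le\log4$, while $I$ is infinite beyond $\log 4$.

\subsection{Structure of the paper}
In Section~\ref{sec:pressure} we bound a topological pressure by the variational one. Section~\ref{sec:moments} contains the Gibbs type properties and the proof of Theorem~\ref{thm:moments}. Theorem~\ref{thm:ldp} and Corollary~\ref{cor:tail} are proved in Section~\ref{sec:ldp}, and Theorem~\ref{thm:quadratic} in Section~\ref{sec:quadratic}. Three technical statements, Lemma~\ref{lem:comparison} and Propositions~\ref{prop:gibbs} and~\ref{prop:perturb}, are proved in Section~\ref{sec:technical}. From now on, $f$ denotes an admissible map, unless stated otherwise.

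\section{Topological and variational pressure}\label{sec:pressure}

There is no finite Markov partition in general, and the following intervals take the place of cylinder sets.

\begin{definition}
Let $0<\eta<|X|$ and $n\ge0$. A non-degenerate compact interval $W\subset X$ is an \emph{$(n,\eta)$-interval} if $|f^jW|\le\eta$ for $0\le j\le n$. It is \emph{full} if equality holds for at least one such $j$.
\end{definition}

By continuity, every point lies in a full $(n,\eta)$-interval. By exactness and compactness, there is $N(\eta)\in\N$ such that $f^{N(\eta)}J=X$ for every interval $J\subset X$ with $|J|\ge\eta$. Since $f$ is onto, every full $(n,\eta)$-interval $W$ satisfies
\begin{equation}\label{eq:full}
f^{n+N(\eta)}W=X,\qquad\text{and hence}\qquad|f^nW|\ge L^{-N(\eta)}|X|.
\end{equation}
Starting at the left endpoint of $X$, we place full $(n,\eta)$-intervals next to each other for as long as possible, and we add one more that ends at the right endpoint of $X$. Each has length at least $\eta L^{-n}$. We obtain a finite cover $\mc W_n(\eta)$ of $X$ which is the union of at most three families of pairwise disjoint intervals.

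We need two classical tools. As $f^n$ is piecewise monotone, every Borel function $\varphi\ge0$ satisfies
\begin{equation}\label{eq:change}
\int_X\varphi(x)\,|(f^n)'(x)|\dd x=\int_X\sum_{x\in f^{-n}y}\varphi(x)\dd y.
\end{equation}
The second tool is a consequence of Katok's entropy formula \cite[Thm.~1.1]{Kat80}. If $\mu$ is ergodic, $\varepsilon>0$ and $\eta$ is small enough, then for all large $m$ every Borel set of measure at least $1/2$ contains at least $\me^{m(h(\mu)-\varepsilon/2)}$ points, any two of which satisfy $\max_{0\le j<m}|f^jx-f^jx'|>2\eta$. We call such points \emph{separated}. Any $(m,\eta)$-intervals containing distinct separated points are disjoint.

\begin{lemma}\label{lem:countI}
Let $\mu\in\mc M_f$ be ergodic, $\beta>\chi(\mu)$ and $\varepsilon>0$. For all large $n$, every $y\in X$ has at least $\me^{n(h(\mu)-\varepsilon)}$ preimages $x\in f^{-n}y$ with $\lambda_n(x)\le\beta$.
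\end{lemma}

\begin{proof}
The continuous functions $\psi^\delta\coloneqq\log\max\{|f'|,\delta\}$ decrease to $\psi$ as $\delta\searrow0$. Choose $\delta,\omega>0$ with $\int\psi^\delta\dd\mu+2\omega<\beta$. Let $\eta$ be small enough for Katok's formula and such that $\psi^\delta$ varies by at most $\omega$ on intervals of length $\eta$. Put $m=n-N(\eta)$.

For large $n$, the set on which $S_m\psi^\delta\le m(\int\psi^\delta\dd\mu+\omega)$ has measure at least $1/2$. It therefore contains at least $\me^{n(h(\mu)-\varepsilon)}$ separated points, and we choose a full $(m,\eta)$-interval containing each of them. By \eqref{eq:full}, each of these disjoint intervals contains some $x\in f^{-n}y$, and for large $n$,
\[
\log|(f^n)'(x)|\le m\Bigl(\int\psi^\delta\dd\mu+2\omega\Bigr)+N(\eta)\log L\le n\beta.\qedhere
\]
\end{proof}

This recovers, in our setting, the inequalities of Ruelle \cite{Rue78} and Przytycki \cite{Prz93}.

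\begin{coro}\label{cor:ruelle}
Every $\mu\in\mc M_f$ satisfies $0\le h(\mu)\le\chi(\mu)\le\log L$.
\end{coro}

\begin{proof}
By the ergodic decomposition we may assume that $\mu$ is ergodic. Lemma~\ref{lem:countI} and \eqref{eq:change} with $\varphi=1/|(f^n)'|$ give $|X|\ge|X|\,\me^{n(h(\mu)-\varepsilon-\beta)}$ for all $\beta>\chi(\mu)$, all $\varepsilon>0$ and large $n$.
\end{proof}

For $W\in\mc W_n(\eta)$ and $s\in\R$ we set
\[
\Delta_n(W)\coloneqq\max_W|(f^n)'|,\qquad Z_n(s,\eta)\coloneqq\sum_{W\in\mc W_n(\eta)}\Delta_n(W)^{-s}.
\]
As in \cite{GKS}, the maximum is used for both signs of $s$, since the minimum may vanish.

\begin{prop}\label{prop:pressure}
Let $s\in\R$ and $\varepsilon>0$. For all small $\eta$,
\[
\limsup_{n\to\infty}\frac1n\log Z_n(s,\eta)\le P(s)+\varepsilon.
\]
\end{prop}

\begin{proof}
Let $\varphi=-s\psi$ if $s>0$, and $\varphi=|s|\psi^\delta$ with some $\delta>0$ if $s\le0$. In both cases $\varphi$ is bounded below. Put $Q(\varphi)=\sup_{\mu\in\mc M_f}(h(\mu)+\int\varphi\dd\mu)$ and $N=N(\eta)$. We claim that every family $\mc W\subset\mc W_n(\eta)$ of pairwise disjoint intervals satisfies
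\begin{equation}\label{eq:horseshoe}
\log\sum_{W\in\mc W}\exp\bigl(\inf_WS_n\varphi\bigr)\le(n+N)\,Q(\varphi)-N\inf_X\varphi.
\end{equation}
Let $m=n+N$, and let $Y$ be the compact set of points whose $f^m$-orbit stays in $\bigcup_{W\in\mc W}W$. By \eqref{eq:full}, the itinerary map is a factor map from $(Y,f^m)$ onto the full shift over $\mc W$. Consider the Bernoulli measure with weights $p_W$ proportional to $\exp(\inf_WS_n\varphi)$, and lift it to an $f^m$-invariant measure $\nu$ on $Y$. Then $\mu=\frac1m\sum_{j=0}^{m-1}f^j_*\nu$ belongs to $\mc M_f$, and
\[
m\Bigl(h(\mu)+\int\varphi\dd\mu\Bigr)=h_\nu(f^m)+\int S_m\varphi\dd\nu\ge\sum_{W\in\mc W}p_W\bigl(\inf_WS_n\varphi-\log p_W\bigr)+N\inf_X\varphi.
\]
This is \eqref{eq:horseshoe}. For $s\ge0$ the proposition follows at once, because $\exp(\inf_WS_n\varphi)=\Delta_n(W)^{-s}$.

Let $s<0$. The entropy of a continuous piecewise monotone map is upper semi-continuous on $\mc M_f$ \cite{MS80}. Hence the functions $\mu\mapsto h(\mu)+|s|\int\psi^\delta\dd\mu$ are upper semi-continuous on a compact set, and they decrease to $h-s\chi$ as $\delta\searrow0$. Their maxima therefore decrease to $P(s)$. Fix $\delta$ with $Q(\varphi)\le P(s)+\varepsilon/2$. For small $\eta$, uniform continuity of $\varphi$ gives $\Delta_n(W)^{-s}\le\exp(\inf_WS_n\varphi+\varepsilon n/2)$, and \eqref{eq:horseshoe} applies.
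\end{proof}

\section{Moments of the derivative}\label{sec:moments}

We now compare the integrals in \eqref{eq:moments} with $Z_n(1-t,\eta)$ and complement Lemma~\ref{lem:countI} by a two-sided version.

\subsection{Gibbs type properties}
The derivative of $f^n$ may vanish many times on an $(n,\eta)$-interval, so there is no bounded distortion. Still, it can never be much larger than the mean slope, and it can be much smaller only for an explicit reason. The upper bound below is a variant of the subexponential distortion bounds in \cite[Sec.~3]{CRT19}.

\begin{lemma}\label{lem:comparison}
There is $C_0\ge1$, depending only on $f$, such that for every $\varepsilon>0$ the following holds for all small $\eta$ and all $k\ge1$.
\begin{enumerate}
\item For every $x\in X$, there are at most $C_0+\varepsilon k$ times $0\le j<k$ with $d(f^jx)\le\eta$.
\item If $W$ is a $(k-1,\eta)$-interval and $x\in W$, then
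\[
C_0^{-1}\me^{-\varepsilon k}\prod_{j=0}^{k-1}\min\Bigl\{1,\frac{d(f^jx)}{|f^jW|}\Bigr\}^{\ell-1}\le|(f^k)'(x)|\,\frac{|W|}{|f^kW|}\le C_0\me^{\varepsilon k}.
\]
\end{enumerate}
\end{lemma}

The next result is the central estimate of the paper, and the only one whose proof uses the recurrence condition directly.

\begin{prop}\label{prop:gibbs}
Suppose that $t\ge0$, or that $f$ is subexponentially recurrent and $t>-1/(\ell-1)$. Let $\varepsilon>0$. For every small $\eta$ there is $C>0$ such that, for all $n\ge1$ and $W\in\mc W_n(\eta)$,
\[
\int_W|(f^n)'(x)|^t\dd x\le C\me^{\varepsilon n}\Delta_n(W)^{t-1}.
\]
\end{prop}

Both proofs are given in Section~\ref{sec:technical}.

\subsection{Preimages with a prescribed derivative}
A lower bound for the derivative cannot be added to Lemma~\ref{lem:countI} for all $y$. For instance, every preimage of $1$ under $f_2^n$ is critical. It is enough to exclude finitely many points.

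\begin{lemma}\label{lem:countII}
Let $\mu\in\mc M_f$ be ergodic with $\chi(\mu)>0$, let $U$ be open in $X$ with $\mu(U)=1$, and let $\varepsilon>0$. There are a finite set $V$ and a compact set $Y_0\subset U$ with the following property. If $Y\subset X\setminus V$ is compact and $n$ is large enough, then every $y\in Y$ has at least $\me^{n(h(\mu)-\varepsilon)}$ preimages $x\in f^{-n}y\cap Y_0$ with $|\lambda_n(x)-\chi(\mu)|\le\varepsilon$.
\end{lemma}

\begin{proof}
Write $\chi=\chi(\mu)$ and $\omega=\min\{\varepsilon,\chi\}/4$. Since $\psi$ is integrable, so is $\log d$. We apply the ergodic theorem to the inverse of the natural extension of $(f,\mu)$. This gives $B\ge1$ such that, for every $m$, the set $A_m$ of all $x$ with
\begin{equation}\label{eq:pesin}
B^{-1}\me^{(\chi-\omega)k}\le|(f^k)'(f^{m-k}x)|\le B\me^{(\chi+\omega)k},\qquad d(f^{m-k}x)\ge B^{-1}\me^{-\omega k}
\end{equation}
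for $0\le k\le m$ has measure at least $3/4$. Take a compact set $K\subset U$ with $\mu(K)\ge3/4$. Let $\eta\le1/(2B)$ be small enough for Katok's formula and for Lemma~\ref{lem:comparison} with $\omega$ in place of $\varepsilon$, and such that the closed $\eta$-neighborhood $Y_0$ of $K$ in $X$ lies in $U$.

For $x\in A_m\cap K$, choose a compact interval $W\ni x$ with
\begin{equation}\label{eq:tempered}
\max_{0\le k\le m}\me^{\omega k}|f^{m-k}W|=\eta.
\end{equation}
This is an $(m,\eta)$-interval contained in $Y_0$. By \eqref{eq:pesin}, the distance from $f^jW$ to $\mc C$ is at least $|f^jW|$ for $0\le j\le m$. So the product in Lemma~\ref{lem:comparison}(2) equals $1$ at every point of $W$, and we get
\begin{equation}\label{eq:onW}
\bigl|\log|(f^m)'|-m\chi\bigr|\le3\omega m+\log(BC_0^2)\quad\text{on }W.
\end{equation}
Let $k$ realize the maximum in \eqref{eq:tempered}. The upper bound of Lemma~\ref{lem:comparison}(2), applied to $f^{m-k}W$, yields
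\[
|f^mW|\ge C_0^{-1}\me^{-\omega k}\,|(f^k)'(f^{m-k}x)|\,|f^{m-k}W|\ge\frac{\eta\,\me^{(\chi-3\omega)k}}{BC_0}\ge\frac{\eta}{BC_0}.
\]

Let $N=N(\eta/(BC_0))$, let $V$ be the set of critical values of $f^N$, and put $m=n-N$. Then $f^nW=X$, and $\log|(f^N)'|$ is bounded on the compact set $f^{-N}Y$. By \eqref{eq:onW}, for large $n$ the interval $W$ contains a preimage of $y$ with the required exponent. Letting $x$ run through separated points of $A_m\cap K$ gives enough disjoint intervals $W$.
\end{proof}

\subsection{Growth of the moments -- proof of Theorem~\ref{thm:moments}}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $s=1-t$. Summing the bound of Proposition~\ref{prop:gibbs} over $\mc W_n(\eta)$ and using Proposition~\ref{prop:pressure}, we see that the upper limit in \eqref{eq:moments} is at most $P(s)$. For the lower limit, \eqref{eq:change} gives
\[
\int_X|(f^n)'(x)|^t\dd x=\int_X\sum_{x\in f^{-n}y}\me^{-sn\lambda_n(x)}\dd y.
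\]
If $s\ge0$, Lemma~\ref{lem:countI} shows that the lower limit is at least $h(\mu)-s\chi(\mu)$ for every ergodic $\mu$. If $s<0$, Lemma~\ref{lem:countII} gives the same bound provided that $\chi(\mu)>0$. The remaining ergodic measures have $h(\mu)-s\chi(\mu)=0$. They do not affect the supremum, because $P(s)\ge P(0)=h_{\operatorname{top}}(f)>0$ by exactness. As ergodic measures suffice to compute $P(s)$, the claim follows.
\end{proof}

\section{Large deviations of the Lyapunov exponent}\label{sec:ldp}

We first collect some convex analysis. Let $\mc E\subset\R^2$ be the closure of the set of pairs $(\chi(\mu),h(\mu))$ with $\mu$ ergodic, and let $\mc D$ be its convex hull. Then $\mc D$ is compact, its extreme points lie in $\mc E$, and $P(s)=\max_{(\chi,h)\in\mc D}(h-s\chi)$. The set $\mc D_s$ of maximizers is a segment or a point, and its projection to the first coordinate is $[-P'(s+),-P'(s-)]$.

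The function $I$ in \eqref{eq:rate} is convex and lower semi-continuous. It is finite precisely on $(-\infty,\chi_{\max}]$, where $\chi_{\max}=\sup_{\mc M_f}\chi$, and it is therefore continuous on this interval. Theorem~\ref{thm:moments} with $t=0$ gives $P(1)=0$, so $P(s)\ge(1-s)\alpha_0$ for all $s$. It follows that $I\ge0$ and $I(\alpha_0)=0$. It also follows that the supremum in \eqref{eq:rate} may be restricted to $s\le1$ if $\alpha\ge\alpha_0$, and to $1\le s<s_*$ if $\alpha\le\alpha_0$.

For the lower bound it is convenient to count preimages. For a Borel set $A\subset\R$, we set
\[
\nu_n(A)\coloneqq\int_{\{\lambda_n\in A\}}|(f^n)'(x)|\dd x=\int_X\#\{x\in f^{-n}y:\lambda_n(x)\in A\}\dd y.
\]
The next lemma explains the affine tail. An orbit may follow any invariant measure and then come exponentially close to $\mc C$ in the last step.

\begin{lemma}\label{lem:onesided}
Let $(\chi,h)\in\mc D$, $\alpha\le\chi$ and $\tau>0$. Then
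\[
\liminf_{n\to\infty}\frac1n\log\nu_n\bigl((-\infty,\alpha+\tau)\bigr)\ge h-s_*(\chi-\alpha).
\]
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\tau/3$. Approximate $(\chi,h)$ within $\varepsilon$ by a finite convex combination $\sum_ip_i(\chi(\mu_i),h(\mu_i))$ with ergodic $\mu_i$ and $p_i>0$. Write $n-1=\sum_in_i$ with $n_i/n\to p_i$, and apply Lemma~\ref{lem:countI} successively to the measures $\mu_i$ and the times $n_i$. For large $n$, every point of $X$ then has at least $\me^{n(h-3\varepsilon)}$ preimages under $f^{n-1}$ at which $|(f^{n-1})'|\le\me^{n(\chi+3\varepsilon)}$.

Let $c\in\mc C$ have order $\ell$. Let $B\subset X$ be an interval with endpoint $c$ and length $r\me^{-n(\chi-\alpha)/(\ell-1)}$, where $r$ is a small constant. Then $|f'|\le\me^{-n(\chi-\alpha)}$ on $B$, and $|fB|$ is at least a constant multiple of $\me^{-ns_*(\chi-\alpha)}$. Every $y\in fB$ has at least $\me^{n(h-3\varepsilon)}$ preimages under $f^n$ with $\lambda_n\le\alpha+3\varepsilon$. We integrate over $fB$ and let $\varepsilon\to0$.
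\end{proof}

For large exponents, the order in which the measures are followed matters. The one with the larger exponent has to come first.

\begin{lemma}\label{lem:twosided}
Let $s\le0$, $(\alpha,h)\in\mc D_s$ and $\tau>0$. Then
\[
\liminf_{n\to\infty}\frac1n\log\nu_n\bigl((\alpha-\tau,\alpha+\tau)\bigr)\ge h.
\]
\end{lemma}

\begin{proof}
Let $(\chi_1,h_1),(\chi_2,h_2)\in\mc E$ be the endpoints of $\mc D_s$, with $\chi_1\ge\chi_2$. By Corollary~\ref{cor:ruelle}, $(1+|s|)\chi_i\ge P(s)>0$, so both exponents are positive. If $(\alpha,h)$ is an endpoint, we apply Lemma~\ref{lem:countII} to an approximating ergodic measure and integrate over a compact interval $Y$ disjoint from $V$.

Otherwise, $(\alpha,h)=p(\chi_1,h_1)+(1-p)(\chi_2,h_2)$ with $0<p<1$ and $\chi_1>\chi_2$. Here $h_2>0$, since $h_2=h_1+|s|(\chi_1-\chi_2)$ for $s<0$ and $h_2=P(0)$ for $s=0$. Let $0<\varepsilon<\tau/3$. Choose ergodic measures $\mu_1,\mu_2$ with positive exponents that approximate the endpoints within $\varepsilon$, and such that $h(\mu_2)>0$. In particular, $\mu_2$ has no atoms.

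Lemma~\ref{lem:countII} for $\mu_1$ and $U=X$ gives a finite set $V_1$. The same lemma for $\mu_2$ and $U=X\setminus V_1$ gives a finite set $V_2$ and a compact set $Y_1\subset X\setminus V_1$. Fix a non-degenerate compact interval $Y_2\subset X\setminus V_2$, and write $n=n_1+n_2$ with $n_1=\lfloor pn\rfloor$. We first pull a point $y\in Y_2$ back by $f^{n_2}$ into $Y_1$, using $\mu_2$. We then pull these preimages back by $f^{n_1}$, using $\mu_1$. For large $n$, this produces at least $\me^{n(h-3\varepsilon)}$ preimages of $y$ with $|\lambda_n-\alpha|\le3\varepsilon$. We integrate over $Y_2$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Assume first that $f$ is subexponentially recurrent. Markov's inequality and Theorem~\ref{thm:moments} show that the upper exponential rate of $|\{\lambda_n\ge\alpha\}|$ is at most $-I(\alpha)$ for $\alpha\ge\alpha_0$. The same holds for $|\{\lambda_n\le\alpha\}|$ if $\alpha\le\alpha_0$. Taking for $\alpha$ the points of $F$ closest to $\alpha_0$ on either side, we obtain \eqref{eq:upper}.

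For \eqref{eq:lower}, by continuity of $I$ it suffices to consider points $\alpha\in G$ with $\alpha<\chi_{\max}$ at which $I$ is differentiable. We have
\[
|\{|\lambda_n-\alpha|<\tau\}|\ge\me^{-n(\alpha+\tau)}\,\nu_n\bigl((\alpha-\tau,\alpha+\tau)\bigr),
\]
so it is enough to prove that, for every $\tau>0$,
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}\frac1n\log\nu_n\bigl((\alpha-\tau,\alpha+\tau)\bigr)\ge\alpha-I(\alpha).
\end{equation}
By convex duality, $s=1-I'(\alpha)$ satisfies $s\le s_*$ and attains the supremum in \eqref{eq:rate}. Hence there is $(\chi,h)\in\mc D_s$ with $\chi=\alpha$ if $s<s_*$, and with $\chi\ge\alpha$ if $s=s_*$. In both cases,
\begin{equation}\label{eq:dual}
\alpha-I(\alpha)=s\alpha+P(s)=h-s_*(\chi-\alpha).
\end{equation}
If $s\le0$, then \eqref{eq:goal} is Lemma~\ref{lem:twosided}. Let $s>0$. For $0<s'<s$ we have
\[
\nu_n\bigl((-\infty,\alpha-\tau]\bigr)\le\me^{ns'(\alpha-\tau)}\int_X|(f^n)'(x)|^{1-s'}\dd x.
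\]
Using Theorem~\ref{thm:moments} and letting $s'\nearrow s$, we see that the upper exponential rate of the left hand side is at most $\alpha-I(\alpha)-s\tau$. By \eqref{eq:dual}, this is strictly smaller than the lower bound in Lemma~\ref{lem:onesided}. Subtracting gives \eqref{eq:goal}.

If $F,G\subset[\alpha_0,\infty)$, only values $s\le1$ occur in these arguments. Then Theorem~\ref{thm:moments} is needed only for $t\ge0$, where it holds for every admissible map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
For $\alpha\le-P'(s_*-)$, the supremum in \eqref{eq:rate} is attained at $s_*$. So $I$ is affine and decreasing on this half-line, which contains $0$ because $P$ is non-increasing. The limit now follows from Theorem~\ref{thm:ldp}. Finally, Corollary~\ref{cor:ruelle} gives
\begin{equation}\label{eq:Pstar}
-s_*\inf_{\mc M_f}\chi\le P(s_*)\le-(s_*-1)\inf_{\mc M_f}\chi.\qedhere
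\end{equation}
\end{proof}

\section{Applications to the quadratic family}\label{sec:quadratic}

\subsection{Typical parameters}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}(1)]
The parameters with a neutral cycle form a countable set, and the infinitely renormalizable ones form a null set by Lyubich's theorem \cite{Lyu02}. Avila and Moreira \cite[Thm.~B]{AM05} proved that almost every parameter without an attracting cycle satisfies
\[
\limsup_{k\to\infty}\frac{-\log|f_a^k(0)|}{\log k}=1.
\]
The return map is then subexponentially recurrent, and Theorem~\ref{thm:ldp} applies.
\end{proof}

\subsection{Parameters without a rate function}
For $1.9\le a\le2$, the polynomial $f_a$ has the fixed points
\[
z_a^\pm=\frac{-1\pm\sqrt{1+4a}}{2a}.
\]
Their multipliers have modulus in $[1.9,4]$. We have $1/2\le z^+_a<0.51$ and $z_a^-\le-1$, with $z_a^-=-1$ only for $a=2$. Moreover, $f_a^3(0)<0$.

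Let $\kappa=1/50$, and let $\mc A$ be the set of all $a\in(1.9,2]$ with the following two properties.
\begin{enumerate}
\item[(A1)] There is $q\ge1$ such that $f_a^q(0)$ is a fixed point.
\item[(A2)] For every $x\in[-1,1]\setminus\{0\}$ there is $n\ge1$ with $|(f_a^n)'(x)|>\me^{\kappa n}$.
\end{enumerate}

\begin{lemma}\label{lem:A}
We have $2\in\mc A$. For every $a\in\mc A$, the map $f_a$ is admissible on $X_a$, and for all $\alpha\le0$,
\[
\lim_{n\to\infty}\frac1n\log\bigl|\{x\in X_a:|(f_a^n)'(x)|\le\me^{\alpha n}\}\bigr|\le\alpha-\kappa.
\]
\end{lemma}

\begin{proof}
For $a=2$ we have $f_2^2(0)=-1$, and (A2) is clear for $x=\pm1$. Let $0<|x|<1$. If $f_2^n(x)=0$ for some $n$, then $|(f_2^n)'(x)|\ge2^n$ by \eqref{eq:cheb}. Otherwise the orbit avoids $\pm1$. Since $-1$ is repelling, $|f_2^n(x)|$ does not tend to $1$, and (A2) again follows from \eqref{eq:cheb}.

Let $a\in\mc A$. The critical orbit is finite and ends at a repelling fixed point. So $f_a$ is not infinitely renormalizable, and all its cycles are repelling by Singer's theorem \cite{dMvS93}. Let $f_a^p\colon J\to J$ be the return map. The fixed point $f_a^q(0)$ lies in each of the intervals $f_a^iJ$, so $p\le2$. If $p=2$, then $J\supset[1-a,0]$ and $f_aJ\supset[f_a^3(0),1]$ would overlap. Hence $p=1$, and $J=X_a$ by exactness.

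Thus $f_a$ is admissible and subexponentially recurrent on $X_a$. For an ergodic measure $\mu$, almost every orbit avoids $0$, since $\chi(\mu)$ is finite. Applying (A2) repeatedly along such an orbit gives $\chi(\mu)\ge\kappa$. So $P(2)\le-\kappa$ by \eqref{eq:Pstar}, and we conclude with Corollary~\ref{cor:tail}.
\end{proof}

A small perturbation within $\mc A$ can violate this bound at one late time.

\begin{prop}\label{prop:perturb}
For every $a\in\mc A$ and $N\in\N$, there are $b\in\mc A$ with $0<a-b<1/N$ and $n\ge N$ such that
\begin{equation}\label{eq:small}
|(f_b^n)'(x)|<\me^{-2n}\qquad\text{whenever }|x|\le\me^{-2.005\,n}.
\end{equation}
\end{prop}

We prove this in Subsection~\ref{subsec:cascade}.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}(2)]
The closure $\Omega$ of $\mc A$ is compact and contains $2$. By Proposition~\ref{prop:perturb}, it has no isolated points. We define three countable families of open and dense subsets of $\Omega$.

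First, let $Z=[-0.6,0.6]$. This interval contains $[-z_a^+,z_a^+]$ and lies in the interior of $X_a$. Since $f_a^3(0)<0$, we have $f_a^4Z=X_a$. For a non-degenerate interval $J\subset[-1,1]$ with rational endpoints, let $\mc O_J$ be the set of $a\in\Omega$ such that $Z$ lies in the interior of $f_a^nJ$ for some $n$. This set is open, and it contains $\mc A$ by Lemma~\ref{lem:A}. If $a$ belongs to all $\mc O_J$, then $f_a$ is topologically exact on $X_a$.

Second, let $\mc U_N$ be the set of $b\in\Omega$ that satisfy \eqref{eq:small} for some $n\ge N$. It is open, and it is dense by Proposition~\ref{prop:perturb}.

Third, let $\mc V_N$ be the set of $a\in\Omega$ such that, for some $n\ge N$,
\[
\bigl|\{x\in X_a:|(f_a^n)'(x)|\le\me^{-1.995\,n}\}\bigr|<\me^{-2.01\,n}.
\]
The left hand side is the measure of a section of a compact set, so it is upper semi-continuous in $a$. Hence $\mc V_N$ is open, and it contains $\mc A$ by Lemma~\ref{lem:A}.

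By Baire's theorem, the intersection of all these sets has uncountably many points in every neighborhood of $2$. For each such point $a$, the map $f_a$ is admissible on $X_a$ and
\[
\limsup_{n\to\infty}\frac1n\log|\{\lambda_n\le-2\}|\ge-2.005>-2.01\ge\liminf_{n\to\infty}\frac1n\log|\{\lambda_n<-1.995\}|.
\]
The closed set $(-\infty,-2]$ is contained in the open set $(-\infty,-1.995)$. So \eqref{eq:upper} and \eqref{eq:lower} cannot both hold, whatever the function $I$.
\end{proof}

\section{Estimates on derivatives and hitting times}\label{sec:technical}

It remains to prove the three postponed statements. We begin with the comparison between derivatives and mean slopes, then analyze repeated approaches to $\mc C$, and finally construct the perturbation.

\subsection{Derivatives on small intervals}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Fix $\delta_0>0$ such that $|f'(x)|$ is comparable to $|x-c|^{\ell_c-1}$ whenever $c\in\mc C$ and $|x-c|\le\delta_0$. Let $J$ be a non-degenerate compact interval within distance $\delta_0$ of $c$, and let $b=\max_{y\in J}|y-c|$. Then $|J|\le2b$. The quarter of $J$ that is farthest from $c$ has distance at least $b/2$ from $c$. Hence $|fJ|/|J|$ is comparable to $b^{\ell_c-1}$. Since $|x-c|\le b\le|x-c|+|J|$ for $x\in J$, there is $K\ge1$, depending only on $f$, such that
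\begin{equation}\label{eq:onestep}
K^{-1}\min\Bigl\{1,\frac{d(x)}{|J|}\Bigr\}^{\ell-1}\le|f'(x)|\,\frac{|J|}{|fJ|}\le K\qquad\text{for all }x\in J.
\end{equation}

Choose $M\in\N$ with $\#\mc C\,(1+\log K)/M\le\varepsilon/2$. No critical point is periodic, since an exact map has no attracting cycle. So there is $0<\delta\le\delta_0/2$ such that, for each $c\in\mc C$, any two visits of an orbit to $[c-\delta,c+\delta]$ are at least $M$ steps apart. An orbit segment of length $k$ therefore contains at most $\#\mc C\,(1+k/M)$ points with $d\le\delta$. This proves (1) for $\eta\le\delta$ and any $C_0\ge\#\mc C$.

Let $\eta\le\delta/2$ be so small that $\psi$ varies by at most $\varepsilon/2$ on every interval of length $\eta$ on which $d\ge\delta/2$. The middle term in (2) is the product of the ratios $|f'(f^jx)|\,|f^jW|/|f^{j+1}W|$. If $d(f^jx)>\delta$, this ratio lies in $[\me^{-\varepsilon/2},\me^{\varepsilon/2}]$ by the mean value theorem. For the other $j$ we use \eqref{eq:onestep}. This gives (2), and we may take $C_0=\max\{\#\mc C,K^{\#\mc C}\}$.
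\end{proof}

\subsection{Hitting times and the proof of Proposition~\ref{prop:gibbs}}
In the next two lemmas, $f$ is subexponentially recurrent. We fix $\varepsilon>0$ and take $\eta$ so small that Lemma~\ref{lem:comparison} applies, that distinct critical points are more than $\eta$ apart, and that
\begin{equation}\label{eq:SR}
d(f^kc)\ge2\eta\,\me^{-\varepsilon k}\qquad\text{for all }c\in\mc C\text{ and }k\ge1.
\end{equation}
Let $W$ be an $(n,\eta)$-interval and let $x\in W$ with $(f^n)'(x)\ne0$. For $0\le j\le i\le n$ we write $x_j=f^jx$, $W_j=f^jW$ and
\[
\rho_j=\min\Bigl\{1,\frac{d(x_j)}{|W_j|}\Bigr\},\qquad R(j,i)=|(f^{i-j})'(x_j)|\,\frac{|W_j|}{|W_i|}.
\]
Note that $R(j,i)R(i,k)=R(j,k)$.

\begin{definition}
A time $0\le j<n$ is a \emph{hitting time} if $\rho_j<1$. In this case, let $T_j$ be the interval joining $x_j$ to a nearest critical point. The \emph{release time} of $j$ is the smallest $i\in(j,n]$ with
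\[
|f^{i-j}T_j|\ge\min\{\eta,d(x_i)\}.
\]
If there is no such $i$, we call $j$ \emph{persistent}.
\end{definition}

Persistent times are the counterpart of the full hitting times of \cite{GKS}. The next lemma says that the loss at a hitting time has been made up by its release time, and that a persistent time limits the depth of all later ones.

\begin{lemma}\label{lem:release}
Let $j$ be a hitting time.
\begin{enumerate}
\item If $j$ has release time $i$, then $R(j,i)\ge C_0^{-1}\me^{-2\varepsilon(i-j)}$.
\item If $j$ is persistent, then $\rho_i\ge\me^{-\varepsilon(i-j)}$ for all $j<i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i>j$, the interval $f^{i-j}T_j$ contains $x_i$ and the image of a critical point under $f^{i-j}$. Hence, by \eqref{eq:SR},
\begin{equation}\label{eq:triangle}
|f^{i-j}T_j|+d(x_i)\ge2\eta\,\me^{-\varepsilon(i-j)}.
\end{equation}
If $j$ is persistent, the first summand is smaller than the second. So $d(x_i)\ge\eta\me^{-\varepsilon(i-j)}$, and (2) follows from $|W_i|\le\eta$.

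Let $i$ be the release time. Then $|f^{i-j}T_j|$ is at least $\eta$ or at least $d(x_i)$. In view of \eqref{eq:triangle}, both cases give
\[
|f^{i-j}T_j|\ge\eta\,\me^{-\varepsilon(i-j)}\ge|W_i|\,\me^{-\varepsilon(i-j)}.
\]
For $j\le l<i$ we have $|f^{l-j}T_j|\le\min\{\eta,d(x_l)\}$. For $l=j$, this holds because $|T_j|=d(x_j)<|W_j|$. So Lemma~\ref{lem:comparison}(2) applies to $T_j$ and $x_j$, with the product equal to $1$, and
\[
|(f^{i-j})'(x_j)|\ge C_0^{-1}\me^{-\varepsilon(i-j)}\frac{|f^{i-j}T_j|}{|T_j|}\ge C_0^{-1}\me^{-2\varepsilon(i-j)}\frac{|W_i|}{|W_j|}.\qedhere
\]
\end{proof}

We put $b_n=C_0+\varepsilon n$ and $\Gamma_n=C_0^{2b_n+1}\me^{(\ell+1)\varepsilon n}$.

\begin{lemma}\label{lem:oneexception}
Either $R(0,n)\ge\Gamma_n^{-1}$, or there is $0\le j<n$ with
\[
R(0,j)\ge\Gamma_n^{-1}\qquad\text{and}\qquad R(0,n)\ge\Gamma_n^{-1}\rho_j^{\ell-1}.
\]
\end{lemma}

\begin{proof}
We walk from $0$ to $n$. If the current position $j$ is a hitting time with release time $i$, we call $[j,i)$ a \emph{bound block} and jump to $i$. Otherwise we move to $j+1$. The times in $[0,n)$ outside the bound blocks form maximal intervals, which we call \emph{free blocks}. A hitting time $j$ satisfies $d(x_j)\le\eta$. By Lemma~\ref{lem:comparison}(1), there are at most $b_n$ bound blocks, and hence at most $2b_n+1$ blocks in total.

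Let $j_1<\dots<j_r$ be the hitting times in the free blocks. We apply Lemma~\ref{lem:release}(1) to each bound block and Lemma~\ref{lem:comparison}(2) to each free block. This gives
\[
R(0,n)\ge C_0^{-2b_n-1}\me^{-2\varepsilon n}\prod_{k=1}^r\rho_{j_k}^{\ell-1}.
\]
If $r=0$, the first alternative holds. Otherwise, all $j_k$ are persistent by construction. Lemma~\ref{lem:release}(2) yields
\[
\prod_{k=2}^r\rho_{j_k}\ge\prod_{k=2}^r\me^{-\varepsilon(j_k-j_{k-1})}\ge\me^{-\varepsilon n},
\]
which proves the bound for $R(0,n)$ with $j=j_1$. The same estimate for the blocks up to time $j_1$ involves no factor $\rho_{j_k}$, and it gives the bound for $R(0,j_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
It suffices to prove the estimate with $\me^{A\varepsilon n}$ in place of $\me^{\varepsilon n}$, where $A$ depends only on $f$ and $t$. By Lemma~\ref{lem:comparison}(2),
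\begin{equation}\label{eq:length}
|W|\le C_0\,\eta\,\me^{\varepsilon n}\Delta_n(W)^{-1}.
\end{equation}
This settles the case $t\ge0$.

Let $t=-u<0$, and put $v=u(\ell-1)<1$. We now regard $R(0,j)$ and $\rho_j$ as functions of $x$, and we set $E_j=\{x\in W:R(0,j)\ge\Gamma_n^{-1}\}$. By Lemma~\ref{lem:oneexception},
\begin{equation}\label{eq:split}
\int_WR(0,n)^{-u}\dd x\le\Gamma_n^u\Bigl(|W|+\sum_{j=0}^{n-1}\int_{E_j}\rho_j^{-v}\dd x\Bigr).
\end{equation}
The map $f$ is injective on $W_l$ unless $W_l$ contains a critical point, and then it is at most two-to-one. By Lemma~\ref{lem:comparison}(1), the second case occurs for at most $b_n$ times $l<n$. So $f^j$ is at most $2^{b_n}$-to-one on $W$. Changing variables, we obtain
\begin{align*}
\int_{E_j}\rho_j^{-v}\dd x&\le\Gamma_n\frac{|W|}{|W_j|}\int_W\rho_j^{-v}\,|(f^j)'|\dd x\\
&\le2^{b_n}\Gamma_n\frac{|W|}{|W_j|}\int_{W_j}\min\Bigl\{1,\frac{d(y)}{|W_j|}\Bigr\}^{-v}\dd y\le2^{b_n}\Gamma_n\Bigl(1+\frac{2\,\#\mc C}{1-v}\Bigr)|W|.
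\end{align*}
Since $C_0$ does not depend on $\varepsilon$, the right hand side of \eqref{eq:split} is at most $C\me^{A'\varepsilon n}|W|$, with $A'$ depending only on $f$ and $t$. Therefore
\[
\int_W|(f^n)'|^{-u}\dd x\le C\me^{A'\varepsilon n}\,|W|^{1+u}\,|f^nW|^{-u},
\]
and the claim follows from \eqref{eq:full} and \eqref{eq:length}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:perturb}}\label{subsec:cascade}
We let the critical orbit spend a long time near a fixed point and then return so close to $0$ that it makes this excursion ten times in total. Such cascades of central returns are a classical source of examples; compare \cite{HK90}. We choose the side of the return so that the fold points away from $0$. Then no nearby orbit comes closer to $0$ than the critical orbit does, and this preserves (A2).

\begin{proof}[Proof of Proposition~\ref{prop:perturb}]
Let $q$ be as in (A1). We consider $b\in[a-\varepsilon_0,a]$ for a small $\varepsilon_0>0$, and we write $f=f_b$, regarded as a map of $\R$. Let $z=z_b$ be the continuation of the fixed point $f_a^q(0)$, and let $\Lambda=|f'(z)|$. The constants $C$, and those implied by $\lesssim$ and $\asymp$, may depend on $a$ and $q$ but not on $b$, $k$ or $x$.

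\emph{Step 1: a fold near the origin.}
Let $g(y)=\pm\sqrt{(1-y)/b}$ be the inverse branch of $f$ that fixes $z$, and let $H=[-3/4,3/4]$. Put $K=[0.14,0.96]$ if $z=z^+$, and $K=[z^-,-0.35]$ if $z=z^-$. Then $g(H)\subset K$ and $g(K)\subset K$. The orbit of period two of $f$ has points of both signs. So $z$ is the only fixed point of the increasing map $g^2$ in $K$, and it is attracting. Consequently, $g^k\to z$ exponentially fast on $H$, and
\begin{equation}\label{eq:linear}
|(g^k)'|\asymp\Lambda^{-k}\quad\text{on }H,\qquad k\ge0.
\end{equation}
Since $0$ is not periodic for $f_a$, we can choose $r_0>0$ and $\varepsilon_0$ such that $|f^i(u)|\gtrsim1$ for $|u|\le r_0$ and $1\le i\le q$. Then $(f^q)'$ has constant sign on $(0,r_0]$, where $|(f^q)'(u)|\asymp u$.

For large $k$, set $j=q+k$, $D=\Lambda^k$ and $F=f^j$. Suppose that $f^q(0)\in g^k([-1/4,1/4])$. The set of $u\in[-r_0,r_0]$ with $f^q(u)\in g^k([-z^+,z^+])$ is then an interval $[-w,w]$. By \eqref{eq:linear}, there is a sign $\sigma\in\{\pm1\}$, depending only on $k$, such that
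\begin{equation}\label{eq:fold}
w\asymp D^{-1/2},\qquad\sigma F'(u)\asymp Du\quad\text{for }0<u\le w,\qquad\sigma F(w)=z^+.
\end{equation}

\emph{Step 2: choice of the parameter.}
The function $\xi(b)=f_b^q(0)-z_b$ is real-analytic on $(0,\infty)$, with $\xi(a)=0\ne\xi(1)$. We may thus assume that it has constant non-zero sign on $[a-\varepsilon_0,a)$. The interval $g^k([-1/4,1/4])$ lies strictly on one side of $z$. If $z=z^+$, this side alternates with $k$. If $z=z^-$, then $a=2$, and both this interval and $f_b^q(0)$ lie to the right of $z_b$ for $b<2$.

In either case, for infinitely many $k$, the point $f_b^q(0)$ crosses $g^k([-1/4,1/4])$ as $b$ decreases from $a$ to $a-\varepsilon_0$. For such $k$ there is a compact parameter interval $B_k\subset(a-\varepsilon_0,a)$ on which $f^q(0)\in g^k(\sigma[0,1/4])$, and at whose endpoints $\sigma F(0)$ takes the values $0$ and $1/4$. As $|\xi|\lesssim1.9^{-k}$ on $B_k$, these intervals converge to $a$.

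For $b\in B_k$, let $\Phi(u)=\sigma F(\min\{u,w\})$ for $u\ge0$. This function takes values in $[0,z^+]$, is non-decreasing in $u$, and is continuous in $(u,b)$. The value $\Phi^{10}(0)$ is $0$ at one endpoint of $B_k$ and $z^+$ at the other. We fix the parameter $b\in B_k$ closest to the first endpoint for which $\Phi^{10}(0)=z^+$, and we put $u_l=\Phi^l(0)$. Between that endpoint and $b$ we have $\Phi^9(0)<w$. By continuity and monotonicity,
\[
0=u_0<u_1\le\dots\le u_9\le w,\qquad u_{10}=z^+.
\]
Since $F$ is even, $F^l(0)=\sigma u_l$ for $0\le l\le10$. In particular $f^{10j+1}(0)=z^+$, so $b$ satisfies (A1).

\emph{Step 3: small derivatives.}
By \eqref{eq:fold}, there is $C_1\ge1$ with
\[
C_1^{-1}Du_l^2\le u_{l+1}\le u_1+C_1Du_l^2\qquad\text{for }0\le l\le9.
\]
If $4C_1Du_1\le1$, the upper bound would give $u_l\le2u_1$ for all $l\le10$. For large $k$, this contradicts $u_{10}=z^+$. The lower bound gives $(Du_1/C_1)^{512}\le Du_{10}/C_1\le D$. Hence
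\begin{equation}\label{eq:depth}
1\lesssim Du_1\lesssim D^{1/512}.
\end{equation}
Let $n=j+1$ and $|x|\le\me^{-2.005\,n}$. Since $D\le4^n$, we have $|x|\le1/D\le w$ and $|F(x)|\lesssim u_1+Dx^2\lesssim u_1$. Therefore
\[
|(f^n)'(x)|=2b\,|F(x)|\,|F'(x)|\lesssim Du_1|x|\lesssim4^{n/512}\me^{-2.005\,n}.
\]
As $(\log4)/512<0.003$, this proves \eqref{eq:small} for large $k$.

\emph{Step 4: verification of} (A2).
Let $c_i=f^i(0)$, and call the times $0,j,\dots,9j$ \emph{central}. At all other times, $c_i$ is an image $f^{i'}(u)$ with $|u|\le r_0$ and $1\le i'<q$, or it lies in $K$, or it equals $\pm z^+$. So $|c_i|\gtrsim1$ at non-central times. Let $\omega=1/200$. We can fix $\eta>0$, independent of $k$, such that $\log|f'|$ is finite and varies by at most $\omega$ on $[c_i-\eta,c_i+\eta]$ for all non-central $i$.

Let $0<x<\eta$, and write $x_i=f^ix$ and $T_i=f^i([0,x])$. Let $\nu\le\infty$ be the first time with $|T_\nu|>\eta$. We claim that, at each central time $i<\nu$, the interval $T_i$ has the endpoints $c_i$ and $x_i$, lies on one side of $0$, and satisfies $|x_i|\ge|c_i|$. This is clear for $i=0$. Suppose that it holds for $i$, and that $i+j<\nu$ is central. Then $T_{i+1}=[x_{i+1},c_{i+1}]$, and $f^{j-1}$ is monotone on this interval by the choice of $\eta$. Since $F'(u)=-2bu\,(f^{j-1})'(fu)$, the derivative of $f^{j-1}$ has sign $-\sigma$ on $f([-w,w])$, and in particular at $c_{i+1}$. Thus $\sigma x_{i+j}\ge\sigma c_{i+j}>0$, which proves the claim.

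Hence, at a central time $i<\nu$, the function $|f'|$ on $T_i$ is largest at $x_i$ and smallest at $c_i$. At the other times, it varies on $T_i$ by a factor of at most $\me^{\omega}$. Using $|T_1|=bx^2$, we obtain for all $0\le i<\nu$ that
\begin{equation}\label{eq:twobounds}
|(f^{i+1})'(x)|\ge\me^{-\omega i}\,\frac{|T_{i+1}|}{x},\qquad 2\ge|T_{i+1}|\ge\me^{-\omega i}\,|(f^i)'(c_1)|\,x^2.
\end{equation}

Next, we bound $\nu$. By \eqref{eq:linear}, we have $|(f^i)'(c_1)|\gtrsim1.9^i$ for $i<j$. By \eqref{eq:fold} and \eqref{eq:depth},
\[
|(f^{10j-1})'(c_1)|\asymp D\prod_{l=1}^9Du_l\gtrsim1,
\]
and so $|(f^i)'(c_1)|\gtrsim1.9^{i-10j}$ for $i\ge10j$. Put $\tau=\log(1/x)$ and $\gamma=\log1.9-\omega$. The second part of \eqref{eq:twobounds}, with $i=\min\{\nu,j\}-1$, gives
\[
\gamma\min\{\nu,j\}\le2\tau+C.
\]
If $\nu\le10j$, it follows that $\gamma\nu\le20\tau+C$. If $\nu>10j$, we also use \eqref{eq:twobounds} for $10j\le i<\nu$. This shows that $\nu$ is finite and that
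\[
\gamma\nu\le10j\log1.9+2\tau+C\le\Bigl(\frac{20\log1.9}{\gamma}+2\Bigr)\tau+C.
\]
Since $\gamma>0.636$ and $\log1.9<0.642$, we get $\nu\le35\tau+C$ in both cases. Now $\kappa+\omega=1/40$, and the first part of \eqref{eq:twobounds} yields
\[
\log|(f^\nu)'(x)|-\kappa\nu\ge\tau+\log\eta-(\kappa+\omega)\nu\ge\frac{\tau}{8}-C.
\]
So there is $\delta>0$, independent of $k$, such that the inequality in (A2) holds for $0<x<\delta$. By symmetry, it holds for $-\delta<x<0$ as well.

On the compact set $\{\delta\le|x|\le1\}$, property (A2) for $a$ is witnessed by finitely many iterates. It therefore persists on this set for all parameters close to $a$. Thus $b\in\mc A$ if $k$ is large, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ari26}
Y.~Arima, \emph{Existence of the Lyapunov exponent for $S$-unimodal maps}, preprint (2026), arXiv:2607.04187.

\bibitem{AM05}
A.~Avila and C.~G.~Moreira, \emph{Statistical properties of unimodal maps: the quadratic family}, Ann.\ of Math.\ \textbf{161} (2005), 831--881.

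\bibitem{BC85}
M.~Benedicks and L.~Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann.\ of Math.\ \textbf{122} (1985), 1--25.

\bibitem{CRT19}
Y.~M.~Chung, J.~Rivera-Letelier and H.~Takahasi, \emph{Large deviation principle in one-dimensional dynamics}, Invent.\ Math.\ \textbf{218} (2019), 853--888.

\bibitem{CT12}
Y.~M.~Chung and H.~Takahasi, \emph{Large deviation principle for Benedicks--Carleson quadratic maps}, Comm.\ Math.\ Phys.\ \textbf{315} (2012), 803--826.

\bibitem{DPU96}
M.~Denker, F.~Przytycki and M.~Urba\'nski, \emph{On the transfer operator for rational functions on the Riemann sphere}, Ergodic Theory Dynam.\ Systems \textbf{16} (1996), 255--266.

\bibitem{FSS}
A.~Fan, J.~Schmeling and W.~Shen, \emph{Multifractal analysis of generalized Thue--Morse trigonometric polynomials}, arXiv:2212.13234.

\bibitem{GKS}
P.~Gohlke, M.~Kesseb\"ohmer and T.~I.~Schindler, \emph{Generalized Thue--Morse measures: spectral and fractal analysis}, preprint (2025), arXiv:2509.22109.

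\bibitem{GBP88}
P.~Grassberger, R.~Badii and A.~Politi, \emph{Scaling laws for invariant measures on hyperbolic and nonhyperbolic attractors}, J.\ Stat.\ Phys.\ \textbf{51} (1988), 135--178.

\bibitem{HK90}
F.~Hofbauer and G.~Keller, \emph{Quadratic maps without asymptotic measure}, Comm.\ Math.\ Phys.\ \textbf{127} (1990), 319--337.

\bibitem{Kat80}
A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{51} (1980), 137--173.

\bibitem{KN92}
G.~Keller and T.~Nowicki, \emph{Spectral theory, zeta functions and the distribution of periodic points for Collet--Eckmann maps}, Comm.\ Math.\ Phys.\ \textbf{149} (1992), 31--69.

\bibitem{Kif90}
Y.~Kifer, \emph{Large deviations in dynamical systems and stochastic processes}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{321} (1990), 505--524.

\bibitem{LPS16}
G.~Levin, F.~Przytycki and W.~Shen, \emph{The Lyapunov exponent of holomorphic maps}, Invent.\ Math.\ \textbf{205} (2016), 363--382.

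\bibitem{Lyu02}
M.~Lyubich, \emph{Almost every real quadratic map is either regular or stochastic}, Ann.\ of Math.\ \textbf{156} (2002), 1--78.

\bibitem{dMvS93}
W.~de~Melo and S.~van~Strien, \emph{One-Dimensional Dynamics}, Springer, Berlin, 1993.

\bibitem{MS80}
M.~Misiurewicz and W.~Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math.\ \textbf{67} (1980), 45--63.

\bibitem{MHHK89}
H.~Mori, H.~Hata, T.~Horita and T.~Kobayashi, \emph{Statistical mechanics of dynamical systems}, Progr.\ Theoret.\ Phys.\ Suppl.\ \textbf{99} (1989), 1--63.

\bibitem{NS26}
M.~Nicol and T.~I.~Schindler, \emph{Large deviations for observables with logarithmic singularity and differentiability of the pressure function}, preprint (2026), arXiv:2610.35221.

\bibitem{NT20}
M.~Nicol and A.~T\"or\"ok, \emph{A note on large deviations for unbounded observables}, Stoch.\ Dyn.\ \textbf{20} (2020).

\bibitem{Prz93}
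F.~Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{119} (1993), 309--317.

\bibitem{PR19}
F.~Przytycki and J.~Rivera-Letelier, \emph{Geometric pressure for multimodal maps of the interval}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{259} (2019).

\bibitem{Rue78}
D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol.\ Soc.\ Brasil.\ Mat.\ \textbf{9} (1978), 83--87.

\bibitem{TT}
H.~Takahasi and M.~Tsujii, \emph{Existence of large deviations rate function for any $S$-unimodal map}, arXiv:1908.07716.

\bibitem{You90}
L.-S.~Young, \emph{Some large deviation results for dynamical systems}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{318} (1990), 525--543.

\end{thebibliography}

\end{document}
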